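\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{Complemented Ideals in Fourier Algebras without Free Subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct amenable groups $G$ whose Fourier algebra $A(G)$ has a complemented ideal which is not completely complemented and whose hull lies outside the coset ring. Thus Rosenthal's theorem on complemented ideals does not extend to amenable groups, which answers a question of Brannan, Forrest and Zwarich. We obtain such ideals for every discrete group with a mixed identity free subquotient, and for every locally compact group with a discrete nonamenable relatively free subgroup of infinite rank. In the opposite direction, we determine all complemented ideals of $A(\mathbb Q_p\rtimes\mathbb Z)$. They are all completely complemented, although the group is not virtually abelian.
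\end{abstract}

\section{Introduction}

The study of closed ideals of a Fourier algebra $A(G)$ that are ranges of bounded projections started with abelian groups. Rudin \cite{Rudin} determined these ideals for $G=\mathbb Z$. Rosenthal \cite{Rosenthal} then proved that, for any locally compact abelian group, the hull of a complemented ideal belongs to the closed coset ring $\mathcal R_c(G)$. Both arguments average the projection over the dual group.

For nonabelian groups the substitute for this averaging requires a completely bounded projection. Under that hypothesis, Forrest, Kaniuth, Lau and Spronk \cite{FKLS} extended Rosenthal's theorem to all amenable groups. It is therefore natural to ask when the hypothesis is automatic. Let us say that $G$ has \emph{property (CC)} if every complemented ideal of $A(G)$ is completely complemented. Virtually abelian groups have (CC), because every bounded operator on their Fourier algebras is completely bounded \cite{FW}.

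Brannan, Forrest and Zwarich \cite{BFZ} showed that (CC) fails whenever $G$ has a discrete noncommutative free subgroup, and deduced that an almost connected group with (CC) is amenable. They asked whether every amenable group has (CC), pointing out that Rosenthal's theorem for amenable groups would follow. They also asked whether (CC) fails for every nonamenable group, and whether a strong Leinert set in a discrete subgroup always gives a completely weakly complemented ideal. We know of no later progress on these questions.

The ideals of \cite{BFZ} have an infinite Leinert set as their hull, and an amenable discrete group contains no such set. We work instead with ideals whose hull is the \emph{complement} of a thin set $U$. To project onto $\ell^2(U)\subseteq A(G)$, one does not need the unitaries $\lambda(g)$, $g\in U$, to span a Hilbert space. It is enough that a biorthogonal family of operators does so, and amenability is no obstacle to this. Our results are the following.

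\begin{itemize}
\item[i)] Both (CC) and Rosenthal's theorem fail for some amenable discrete groups. Examples include a $2$-group with commutator subgroup of order two, and the finitely generated solvable group $S_3\wr\mathbb Z$. A $2$-group with finite conjugacy classes has (CC) if and only if it is virtually abelian. (See Theorem \ref{fermion} and Corollaries \ref{examples} and \ref{FC}.)
\item[ii)] A discrete group fails (CC) as soon as some quotient of one of its subgroups is mixed identity free. This covers free groups, and also certain locally finite $p$-groups for every prime $p$. (See Theorem \ref{MIF}.)
\item[iii)] A locally compact group fails (CC) if it has a discrete subgroup which is nonamenable and free of infinite rank in some variety of groups. The result of \cite{BFZ} is the case of the variety of all groups. (See Corollary \ref{variety}.)
\item[iv)] If $G$ is almost connected, an infinite strong Leinert set in a discrete subgroup never gives a completely weakly complemented ideal. (See Proposition \ref{injective}.)
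\item[v)] The group $\mathbb Q_p\rtimes\mathbb Z$ has (CC), and its complemented ideals can be listed explicitly. (See Theorem \ref{padic}.)
\end{itemize}

In view of i), one might expect (CC) to characterize the virtually abelian groups. By v), this is false too. We do not settle whether (CC) implies amenability for all locally compact groups.

\section{Preliminaries}

We fix notation and collect the known results that we use. Our references for Fourier algebras and for operator spaces are \cite{Eymard} and \cite{PisierBook}.

\subsection{The Fourier Algebra and its Ideals}

We write $\lambda$ for the left regular representation of $G$, and identify $A(G)^*$ with $VN(G)$ so that $\langle u,\lambda(g)\rangle=u(g)$. The \emph{hull} of an ideal is the common zero set of its elements. For closed $E\subseteq G$, the ideal of all functions in $A(G)$ vanishing on $E$ is denoted by $I_G(E)$. The \emph{open coset ring} of $G$ is the ring of sets generated by the cosets of open subgroups. The \emph{closed coset ring} $\mathcal R_c(G)$ consists of the closed members of the ring generated by the cosets of all subgroups.

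\begin{definition}
A closed ideal $I\subseteq A(G)$ is \textbf{(completely) complemented} if it is the range of a (completely) bounded projection on $A(G)$. It is \textbf{completely weakly complemented} if $I^\perp$ is the range of a completely bounded projection on $VN(G)$.
\end{definition}

If $Q$ is a projection onto $I$, then $1-Q^*$ is a projection onto $I^\perp$. So completely complemented ideals are completely weakly complemented. For abelian groups we use the following combination of results of Rosenthal \cite{Rosenthal}, Gilbert \cite{Gilbert} and Schreiber \cite{Schreiber}.

\begin{theorem}\label{RGS}
Let $N$ be a locally compact abelian group and let $I\subseteq A(N)$ be a complemented ideal with hull $E$. Then $I=I_N(E)$, and $E$ is a finite union of translates of sets belonging to the open coset rings of closed subgroups of $N$.
\end{theorem}

When $G$ is discrete, $\tau$ denotes the canonical trace on $VN(G)$. We put $\widehat T(g)=\tau(\lambda(g)^*T)$ and $\|T\|_2=\|\widehat T\|_2$. The inclusion $\ell^2(G)\subseteq A(G)$ is contractive, and $\langle u,T\rangle=\sum_g u(g)\widehat T(g)$ for $u\in\ell^2(G)$.

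\subsection{Multipliers and Leinert Sets}

Let $B(G)$ be the Fourier--Stieltjes algebra, and let $MA(G)$ and $M_{cb}A(G)$ be the algebras of multipliers and of completely bounded multipliers of $A(G)$. We have $B(G)\subseteq M_{cb}A(G)\subseteq MA(G)$, with equality when $G$ is amenable. A continuous function $\varphi$ lies in $M_{cb}A(G)$ if and only if the finite matrices
\[
[\varphi(g_ih_j^{-1})]_{i,j=1}^n\qquad(n\in\mathbb N,\ g_i,h_j\in G)
\]
have uniformly bounded Schur multiplier norms \cite{BF,Jolissaint}. Recall that the triangular matrices $[1_{i\le j}]_{i,j=1}^n$ do not. By Host's theorem \cite{Host}, $1_C\in B(G)$ if and only if $C$ is in the open coset ring.

A subset $E$ of a discrete group $H$ is a \emph{Leinert set} if $\|\sum_{h\in E}a_h\lambda(h)\|\le C\|a\|_2$ for some constant $C$ and all finitely supported $a$. It is a \emph{strong Leinert set} if $\ell^\infty(E)\subseteq M_{cb}A(H)$. By a theorem of Pisier \cite{Pisier}, the latter holds if and only if there is $C$ such that
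\begin{equation}\label{RC}
\Big\|\sum_{h\in E}a_h\otimes\lambda(h)\Big\|\le C\max\Big\{\Big\|\sum a_h^*a_h\Big\|^{1/2},\Big\|\sum a_ha_h^*\Big\|^{1/2}\Big\}
\end{equation}
for all finitely supported families of operators $(a_h)$. In particular, strong Leinert sets are Leinert sets.

The next two lemmas are well known. We include their short proofs.

\begin{lemma}\label{diagonal}
Let $H$ be discrete and let $I\subseteq A(H)$ be a completely weakly complemented ideal with hull $E$. Then $1_E\in M_{cb}A(H)$.
\end{lemma}

\begin{proof}
Let $P$ be a completely bounded projection onto $I^\perp$. We have $\lambda(g)\in I^\perp$ for $g\in E$, and $\delta_g\in I$ for $g\notin E$. Hence $\tau(\lambda(g)^*P\lambda(g))=1_E(g)$ for all $g$. The Schur multiplier $[1_E(g_ih_j^{-1})]$ is therefore the composition of
\[
[c_{ij}]\mapsto[c_{ij}\lambda(g_ih_j^{-1})],\qquad [T_{ij}]\mapsto[PT_{ij}],\qquad [T_{ij}]\mapsto[\tau(\lambda(g_i)^*T_{ij}\lambda(h_j))].
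\]
The first and last maps are contractions, so its norm is at most $\|P\|_{cb}$.
\end{proof}

\begin{lemma}\label{domination}
Let $\theta:H\to H'$ be a homomorphism of discrete groups, and let $(b_h)_{h\in H}$ be a finitely supported family of operators on a Hilbert space $\mathcal H$. Then
\[
\Big\|\sum b_h\otimes\lambda(h)\Big\|\le\Big\|\sum\|b_h\|\,\lambda(\theta(h))\Big\|.
\]
\end{lemma}

\begin{proof}
For $\xi\in\ell^2(H;\mathcal H)$ put $\xi'(x)=\|1_{\theta^{-1}(x)}\xi\|$ for $x\in H'$, so that $\|\xi'\|_2=\|\xi\|$. Applying the Cauchy--Schwarz inequality on each fibre of $\theta$ gives $|\langle(b_h\otimes\lambda(h))\xi|\eta\rangle|\le\|b_h\|\langle\lambda(\theta(h))\xi'|\eta'\rangle$. Now sum over $h$.
\end{proof}

\section{Hilbertian Ideals, Leinert Sets and Complete Complementation}

We first give two constructions of complemented ideals isomorphic to $\ell^2$, then turn to Leinert sets, and end with $\mathbb Q_p\rtimes\mathbb Z$. Both constructions rest on the following criterion.

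\begin{lemma}\label{criterion}
Let $G$ be discrete and $U\subseteq G$. Suppose that $T_g\in VN(G)$, $g\in U$, satisfy
\[
\Big\|\sum_{g\in U}a_gT_g\Big\|\le C\|a\|_2
\]
for all finitely supported $a$, and that the matrix $M=[\widehat{T_g}(h)]_{g,h\in U}$ is invertible on $\ell^2(U)$. Then $\ell^2(U)$ is a closed ideal of $A(G)$ with hull $G\setminus U$, and it is the range of a projection of norm at most $C\|M^{-1}\|$.
\end{lemma}

\begin{proof}
By duality, $Su=(\langle u,T_g\rangle)_{g\in U}$ defines an operator $S:A(G)\to\ell^2(U)$ of norm at most $C$. Its restriction to $\ell^2(U)$ is $M$. So $M^{-1}S$, followed by the inclusion into $A(G)$, is a projection with range $\ell^2(U)$. This range is therefore closed, and it is clearly an ideal with hull $G\setminus U$.
\end{proof}

\subsection{Anticommuting Operators and Amenable Groups}

It is classical that anticommuting operators span a Hilbert space. We produce them inside a group algebra by imitating the Jordan--Wigner transformation.

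\begin{theorem}\label{fermion}
Let $G$ be a discrete group containing elements $x_n,y_n$ $(n\ge1)$ such that
\begin{itemize}
\item[i)] the subgroups $\langle x_n,y_n\rangle$ and $\langle x_m,y_m\rangle$ commute for $n\ne m$;
\item[ii)] $y_n$ commutes with $x_n^2$ but not with $x_n$.
\end{itemize}
Put $g_n=x_1\cdots x_{n-1}y_n$ and $U=\{g_n:n\ge1\}$. Then $I_G(G\setminus U)=\ell^2(U)$, and this ideal is the range of a projection of norm at most $2\sqrt2$. However, $1_U\notin MA(G)$. Consequently the ideal is not completely weakly complemented, and its hull is not in $\mathcal R_c(G)$.
\end{theorem}

\begin{proof}
Let $g_n'=x_ng_nx_n^{-1}$. Both $g_n$ and $g_n'$ commute with $x_m$ for $m\ne n$, and neither commutes with $x_n$. Hence the elements $g_1,g_1',g_2,g_2',\dots$ are pairwise distinct. Put
\[
X_n=\lambda(x_n),\qquad Y_n=\lambda(y_n)-\lambda(x_ny_nx_n^{-1}),\qquad T_n=X_1\cdots X_{n-1}Y_n=\lambda(g_n)-\lambda(g_n').
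\]
By ii) we have $X_nY_nX_n^*=-Y_n$, so $X_n$ anticommutes with $Y_n$ and with $Y_n^*$. If $m>n$, then $T_m$ commutes with $X_1^*,\dots,X_{n-1}^*$ and anticommutes with $Y_n^*$. Thus $T_mT_n^*+T_n^*T_m=0$ for $m>n$, and, by taking adjoints, for all $m\neq n$. For a finite sum $T=\sum a_nT_n$ this gives
\[
T^*T+TT^*=\sum|a_n|^2(T_n^*T_n+T_nT_n^*)\le8\|a\|_2^2.
\]
Since $\widehat{T_n}(g_m)=\delta_{nm}$, Lemma \ref{criterion} provides the projection
\[
Qu=\sum_n\big(u(g_n)-u(g_n')\big)\delta_{g_n}
\]
onto $\ell^2(U)$, with $\|Q\|\le2\sqrt2$. It fixes every $u\in A(G)$ that vanishes off $U$. Hence $I_G(G\setminus U)=\ell^2(U)$.

We next show that
\begin{equation}\label{large}
\Big\|\sum_{n=1}^k\lambda(g_n)\Big\|\ge k/3.
\end{equation}
The subgroup $Z$ generated by the $x_n$ is abelian. So the representation of $G$ on $\ell^2(G/Z)$ is weakly contained in $\lambda$, and it is enough to prove \eqref{large} there. Choose $\omega_j\in\{e,y_j,x_jy_j\}$ independently and uniformly for $j\le k$, and let $\nu$ be the law of $\omega_1\cdots\omega_kZ$. Left multiplication by $x_j$ permutes the three choices of $\omega_j$ up to a right factor in $\langle x_j\rangle$, and this factor is absorbed by $Z$. Hence $x_j\nu=\nu$ for $j\le k$, and $g_n\nu=y_n\nu$ for $n\le k$. Multiplication by $y_n$ carries the choice $\omega_n=e$ to the choice $\omega_n=y_n$, so $\min(g_n\nu,\nu)$ has mass at least $1/3$. Therefore $\langle g_n\sqrt\nu\,|\sqrt\nu\rangle\ge1/3$, and \eqref{large} follows.

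If $1_U$ were a multiplier, its adjoint would send $T_n$ to $\lambda(g_n)$. We would get $k/3\le\|1_U\|_{MA(G)}\sqrt{8k}$ for all $k$, which is impossible. The last assertion follows from Lemma \ref{diagonal} and Host's theorem.
\end{proof}

Condition ii) holds if $x_n$ is an involution not commuting with $y_n$. It can also be met in any nonabelian $2$-group: take $x,y$ that do not commute, and replace $x$ by the last of $x,x^2,x^4,\dots$ that does not commute with $y$.

\begin{corollary}\label{examples}
For each of the following amenable groups $G$, there is a complemented ideal of $A(G)$ which is not completely complemented and whose hull is not in $\mathcal R_c(G)$:
\begin{itemize}
\item[i)] the central product of infinitely many copies of the dihedral group of order $8$;
\item[ii)] the finitely generated solvable groups $\Gamma\wr\mathbb Z$, where $\Gamma$ is $S_3$ or the torsion-free group $\langle x,y\mid xyx^{-1}=y^{-1}\rangle$;
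\item[iii)] the first Grigorchuk group.
\end{itemize}
\end{corollary}

\begin{proof}
Apply Theorem \ref{fermion}, choosing $x_n,y_n$ in the $n$-th factor in case i), and in the $n$-th copy of $\Gamma$ in case ii). In case iii), use the rigid stabilizers of infinitely many pairwise incomparable vertices of the binary tree. These are pairwise commuting nonabelian $2$-groups \cite[Chapter VIII]{Harpe}.
\end{proof}

\begin{corollary}\label{FC}
Let $G$ be a discrete group with finite conjugacy classes whose quotient by its centre is a $2$-group. The following are equivalent:
\begin{itemize}
\item[i)] $G$ is virtually abelian;
\item[ii)] $G$ has (CC);
\item[iii)] the hull of every complemented ideal of $A(G)$ is in $\mathcal R_c(G)$.
\end{itemize}
\end{corollary}

\begin{proof}
That i) implies ii) is in \cite{FW}. Groups with finite conjugacy classes are amenable, so ii) implies iii) by Lemma \ref{diagonal} and Host's theorem.

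Suppose that i) fails and that $x_j,y_j$ have been chosen for $j<n$. Their common centralizer has finite index, so it contains two elements $x,y$ that do not commute. Some power $x^{2^k}$ is central. Replacing $x$ by a suitable power as above, we obtain $x_n,y_n$. Theorem \ref{fermion} now shows that iii) fails.
\end{proof}

\subsection{Groups without Mixed Identities}

Let $\mathbb F$ be the free group on generators $s_1,t_1,s_2,t_2,\dots$.

\begin{definition}
A group $\Gamma$ is \textbf{mixed identity free} if, for every $w\ne e$ in $\Gamma*\mathbb F$, some homomorphism $\Gamma*\mathbb F\to\Gamma$ is the identity on $\Gamma$ and does not kill $w$.
\end{definition}

We refer to \cite{HO} for this notion. One homomorphism can be chosen to serve finitely many $w$ at once. Indeed, if $w_1,w_2\ne e$ and the generator $s$ occurs in neither, then $[w_1,sw_2s^{-1}]\ne e$, and a homomorphism that does not kill this commutator kills neither $w_1$ nor $w_2$.

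\begin{theorem}\label{MIF}
Let $G$ be a discrete group having a subgroup with a mixed identity free quotient. Then there is $U\subseteq G$ such that $\ell^2(U)$ is a complemented ideal of $A(G)$ and $1_U\notin M_{cb}A(G)$. In particular, this ideal is not completely weakly complemented, and $G$ fails (CC).
\end{theorem}

We shall build $U$ from elements that are approximately free from those chosen before. The corresponding unitaries will be cut down slightly, so that they satisfy the hypothesis of Lemma \ref{criterion}. To keep the errors from accumulating we control a resolvent, as in the barrier method of Batson, Spielman and Srivastava \cite{BSS} and in Lehner's formula for norms of free operators \cite{Lehner}.

The hypotheses of Lemma \ref{criterion} and the Schur multiplier obstruction pass from a subgroup to the whole group. So we may assume that there is a surjective homomorphism $q:G\to\Gamma$ with $\Gamma$ mixed identity free. Extend it by the identity on $\mathbb F$ to $q:G*\mathbb F\to\Lambda=\Gamma*\mathbb F$. Lifting homomorphisms $\Lambda\to\Gamma$, we obtain a net of homomorphisms $\phi_\alpha:G*\mathbb F\to G$, equal to the identity on $G$, such that for each $w\in G*\mathbb F$ and all large $\alpha$,
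\begin{equation}\label{generic}
q(\phi_\alpha(w))=e\iff q(w)=e.
\end{equation}

Consider the full group $C^*$-algebras $\mathcal A=C^*(G)\subseteq\mathcal B=C^*(G*\mathbb F)$, acting faithfully on a Hilbert space $\mathcal K$. Define a representation $\rho$ of $\mathcal B$ on $\mathcal K\otimes\ell^2(\Lambda)$, an isometry $V$, and a map $\mathcal E$ by
\[
\rho(w)=w\otimes\lambda(q(w)),\qquad V\xi=\xi\otimes\delta_e,\qquad\mathcal E(x)=V^*\rho(x)V.
\]
Then $\mathcal E(w)=w$ if $q(w)=e$, and $\mathcal E(w)=0$ otherwise. Thus $\mathcal E$ is a contraction on $\mathcal B$ which preserves $\mathcal A$ and vanishes on $J=\ker\rho$. Each $\phi_\alpha$ extends to a $*$-homomorphism $\mathcal B\to\mathcal A$. By \eqref{generic} and density,
\begin{equation}\label{converge}
\|\mathcal E\phi_\alpha(x)-\phi_\alpha\mathcal E(x)\|\to0,\quad\text{uniformly for $x$ in compact subsets of $\mathcal B$.}
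\end{equation}
We write $r>0$ if $r$ is positive and invertible, and then put $\Phi(r)=\|\mathcal E(r^{-1})\|$.

\begin{lemma}\label{barrier}
Let $r\in\mathcal A$ with $r>0$. Let $b\in\mathbb C[\mathbb F]$ be self-adjoint with zero coefficient at $e$, and let $\gamma\ge\Phi(r)\|\lambda(b)\|^2$. Then $\rho(r+\gamma-b)\ge0$, and for every $\varepsilon>0$,
\[
\|V^*\rho(r+\gamma+\varepsilon-b)^{-1}V\|\le\Phi(r).
\]
\end{lemma}

\begin{proof}
Let $W_0$ be the projection of $\ell^2(\Lambda)$ onto the span of the reduced words whose first syllable is in $\mathbb F$, and let $W=1\otimes W_0$. Put $R=\rho(r)$ and $\beta=\rho(b)$. By Fell's absorption principle, $\|\beta\|=\|\lambda(b)\|$. Checking on group elements, we find
\[
W\rho(x)W=\mathcal E(x)\otimes W_0\quad\text{and}\quad W\rho(x)V=0\quad(x\in\mathcal A),\qquad(1-W)\beta(1-W)=0.
\]
Set $L=W\beta(1-W/2)$. Then $L+L^*=\beta$, $WL=L$ and $\|L\|\le\|\beta\|$. Hence $B=R^{1/2}-R^{-1/2}L$ satisfies
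\[
B^*B=R-\beta+L^*WR^{-1}WL\le R-\beta+\gamma.
\]
This proves the first assertion. Since $WR^{-1}V=0$, we also have $B^*R^{-1/2}V=V$. Therefore
\begin{align*}
V^*(R-\beta+\gamma+\varepsilon)^{-1}V&\le V^*(B^*B+\varepsilon)^{-1}V\\
&=V^*R^{-1/2}B(B^*B+\varepsilon)^{-1}B^*R^{-1/2}V\le V^*R^{-1}V=\mathcal E(r^{-1}).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{MIF}]
Let $\Sigma_k=\{s_it_j:1\le i\le j\le k\}$. Triangular sets of this kind were used in \cite{BFZ}. For $a'\in\mathbb R^{\Sigma_k}$ put $b(a')=\sum_{w\in\Sigma_k}a'_w(w+w^{-1})$. Haagerup's inequality for words of length two \cite{Haagerup} gives $\|\lambda(b(a'))\|\le6\|a'\|_2$.

Let $\kappa_k=2-2^{-k}$. We choose inductively members $\psi_k$ of the net $(\phi_\alpha)$, and self-adjoint elements $T_g\in\mathcal A$ for $g\in U_k=\psi_k(\Sigma_k)$, with the following properties.
\begin{itemize}
\item[a)] The elements $\psi_l(s_it_j)^{\pm1}$, for $1\le i,j\le l\le k$, are pairwise distinct.
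\item[b)] $\sum_{g\in U_k}\|\lambda(T_g-g-g^{-1})\|_2^2\le4^{-k}$.
\item[c)] For every real function $a$ on $U_1\cup\dots\cup U_k$ with $\|a\|_2\le1$, the element
\[
r_k(a)=\kappa_k+72\|a\|_2^2-\sum_g a_gT_g
\]
satisfies $r_k(a)>0$ and $\Phi(r_k(a))\le\kappa_k$.
\end{itemize}
For $k=0$ we have $r_0=1$ and there is nothing to choose.

Suppose that stage $k-1$ is complete, and let $\varepsilon=2^{-k}$. Let $\Omega$ be the compact set of pairs $(a,a')$ of real functions, on $U_1\cup\dots\cup U_{k-1}$ and on $\Sigma_k$ respectively, with $\|a\|_2^2+\|a'\|_2^2\le1$. For such a pair write
\[
r'=r_{k-1}(a)+72\|a'\|_2^2,\qquad b=b(a').
\]
Lemma \ref{barrier} applies with $\gamma=72\|a'\|_2^2$. It gives $\rho(r'-b)\ge0$, so the negative part $(r'-b)_-$ lies in $J$.

Let $c$ run through the net $(1-e_\mu)$, where $(e_\mu)$ is a quasicentral approximate unit of $J$ in $\mathcal B$ \cite{Arveson}. We have
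\[
r'-cbc=(r'-cr'c)+c(r'-b)c.
\]
The first summand differs from $r'^{1/2}(1-c^2)r'^{1/2}\ge0$ by a term tending to zero in norm. The second is at least $-\|c(r'-b)_-c\|$, which also tends to zero. Both limits are uniform on $\Omega$, since $r'^{1/2}$ and $(r'-b)_-$ range over compact sets. So we can fix $c$ such that
\[
z(a,a'):=r'+\varepsilon-cbc\ge\varepsilon/2\qquad((a,a')\in\Omega).
\]
As $\rho(c)=1$, Lemma \ref{barrier} gives $\|\mathcal E(z(a,a')^{-1})\|\le\kappa_{k-1}$. The inverses $z(a,a')^{-1}$ form a compact set. By \eqref{converge}, for all large $\alpha$,
\[
\Phi(\phi_\alpha(z(a,a')))\le\kappa_k\qquad((a,a')\in\Omega).
\]

We take $\psi_k=\phi_\alpha$ with $\alpha$ large, and
\[
T_{\psi_k(w)}=\psi_k\big(c(w+w^{-1})c\big)\qquad(w\in\Sigma_k).
\]
Property a) holds for large $\alpha$ by \eqref{generic}, since the words $(s_it_j)^{\pm1}$ are distinct in $\Lambda$ and lie outside $\Gamma$. Property c) holds because $\psi_k(z(a,a'))=r_k(a,a')$. For b), note that $x=c(w+w^{-1})c-(w+w^{-1})$ lies in $J$. By \eqref{converge},
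\[
\|\lambda(\phi_\alpha(x))\|_2^2\le\|\mathcal E\phi_\alpha(x^*x)\|\to0.
\]
This completes the induction.

Let $U=\bigcup_kU_k$. Applying c) to $\pm a$ gives $\|\sum a_gT_g\|\le74\|a\|_2$ for real $a$, and hence the bound $148\|a\|_2$ for complex $a$. By a), $U\cap U^{-1}=\emptyset$. So by b), the matrix $[\widehat{\lambda(T_g)}(h)]_{g,h\in U}$ differs from the identity by a matrix of Hilbert--Schmidt norm at most $1/\sqrt3$, and it is invertible. Lemma \ref{criterion} shows that $\ell^2(U)$ is a complemented ideal.

Finally, a) gives $1_U(\psi_k(s_i)\psi_k(t_j))=1_{i\le j}$ for $i,j\le k$. Hence $1_U\notin M_{cb}A(G)$, and Lemma \ref{diagonal} applies.
\end{proof}

\begin{corollary}
Every countably infinite group with a faithful highly transitive action fails (CC).
\end{corollary}

\begin{proof}
Hull and Osin \cite{HO} proved that such a group either is mixed identity free or contains the infinite alternating group. In the first case use Theorem \ref{MIF}. In the second, apply Theorem \ref{fermion} to disjointly supported copies of $A_4$.
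\end{proof}

\noindent\textbf{Remark:} Theorem \ref{MIF} gives amenable examples without $2$-torsion. Fix a prime $p$, let $H_1=\mathbb Z/p\mathbb Z$, and let $\mathbb F_n$ be free of rank $n$. If $H_n$ is a finite $p$-group, then $H_n*\mathbb F_n$ is residually a finite $p$-group \cite{Gruenberg}. So it has a finite $p$-quotient $H_{n+1}$ into which the ball of radius $n$ injects, where $H_n$ and the free generators form the generating set. The union of the $H_n$ is a locally finite $p$-group, and it is mixed identity free by construction.

\subsection{Leinert Sets in Relatively Free Groups}

A group $H$ is \emph{relatively free} with basis $X$ if $X$ generates $H$ and every map $X\to H$ extends to an endomorphism. These are the free groups of varieties. We show that nonamenability alone forces such a basis to be as thin as the basis of a free group.

\begin{theorem}\label{relfree}
Let $H$ be a nonamenable relatively free group with an infinite basis $X$. Then $X$ is a strong Leinert set. If $s_1,t_1,s_2,t_2,\dots$ are distinct elements of $X$, then $E=\{s_it_j:i\le j\}$ is a Leinert set and $1_E\notin M_{cb}A(H)$.
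\end{theorem}

\begin{proof}
Since $H$ fails Reiter's condition, there are a finite set $S\ni e$ and $\varepsilon>0$ such that
\begin{equation}\label{reiter}
\sum_{s\in S}\|s\cdot f-f\|_1\ge\varepsilon\|f\|_1\qquad(0\le f\in\ell^1(H)).
\end{equation}
Let $D=|S|$. Form the bipartite graph on two copies of $H$ in which the left vertex $v$ is joined to the right vertex $xv$ by an edge labelled $x$, for each $x\in X$. The edges at any vertex have distinct labels.

Consider a finite subgraph with $m\ge1$ edges in which every vertex $v$ has degree $d(v)\ge K$. For each label $x$ occurring in it, choose $\sigma(x)\in S$ independently and uniformly, and extend $\sigma$ to an endomorphism of $H$. Summing over the edges $(v,xv)$ of the subgraph, put
\[
f=\sum\delta_{\sigma(v)},\qquad f'=\sum\delta_{\sigma(xv)}.
\]
Let $f_s$ and $f_s'$ be the same sums restricted to the edges with $\sigma(x)=s$. Then $f_s'=s\cdot f_s$.

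The number $n_s(v)$ of such edges at a vertex $v$ is binomial with parameters $d(v)$ and $1/D$. Summing over left vertices, we get
\[
\mathbb E\|Df_s-f\|_1\le\sum_v\mathbb E|Dn_s(v)-d(v)|\le\sum_v\sqrt{Dd(v)}\le m\sqrt{D/K}.
\]
The same bound holds for $Df_s'-f'$. Thus $\mathbb E\|s\cdot f-f'\|_1\le2m\sqrt{D/K}$ for each $s\in S$. Comparing with $s=e$ gives $\mathbb E\|s\cdot f-f\|_1\le4m\sqrt{D/K}$. Since $\|f\|_1=m$, inequality \eqref{reiter} forces $K\le K_0:=16D^3/\varepsilon^2$.

So every nonempty finite subgraph has a vertex of degree at most $K_0$. Given a finite subgraph, delete such vertices one at a time, and assign each edge to the endpoint deleted first. This yields a Littlewood decomposition as in \cite{Pisier}: for $\varphi\in\ell^\infty(X)$, distinct $g_i$ and distinct $h_j$, the matrix $[\varphi(g_ih_j^{-1})]$ splits into a part with at most $K_0$ nonzero entries in each row and a part with at most $K_0$ in each column. Its Schur multiplier norm is therefore at most $2\sqrt{K_0}\|\varphi\|_\infty$. Repeating rows or columns does not change this norm. Hence $X$ is a strong Leinert set. Let $C$ be its Leinert constant.

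Let $\theta:H\to H\times H$ be a homomorphism with $\theta(s_i)=(s_i,e)$ and $\theta(t_j)=(e,t_j)$. It shows that the products $s_it_j$ are distinct. Hence $1_E(s_it_j)=1_{i\le j}$, and $1_E\notin M_{cb}A(H)$. Given finitely supported scalars $(a_{ij})$, put $b_i=\sum_j|a_{ij}|\lambda(t_j)$. Two applications of Lemma \ref{domination} give
\[
\Big\|\sum a_{ij}\lambda(s_it_j)\Big\|\le\Big\|\sum_i\lambda(s_i)\otimes b_i\Big\|\le\Big\|\sum_i\|b_i\|\lambda(s_i)\Big\|\le C^2\|a\|_2.
\]
So $E$ is a Leinert set.
\end{proof}

For a discrete subgroup $H$ of a locally compact group $G$, Herz's restriction theorem \cite{Herz} identifies $VN(H)$ with the von Neumann subalgebra $I_G(H)^\perp$ of $VN(G)$. For $E\subseteq H$ it identifies $I_H(E)^\perp$ with $I_G(E)^\perp$.

\begin{corollary}\label{variety}
Let $G$ be a locally compact group with a discrete nonamenable relatively free subgroup $H$ of infinite rank. Then $A(G)$ has a complemented ideal that is not completely weakly complemented.
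\end{corollary}

\begin{proof}
Take $E\subseteq H$ as in Theorem \ref{relfree}. By \cite[Theorem 3.17]{BFZ}, $I_G(E)$ is complemented whenever $E$ is a Leinert set in a discrete subgroup. A completely bounded projection onto $I_G(E)^\perp$ would restrict to one from $VN(H)$ onto $I_H(E)^\perp$, contradicting Lemma \ref{diagonal}.
\end{proof}

\noindent\textbf{Remark:} These results apply to the free Burnside groups of infinite rank and odd exponent at least $665$, which are nonamenable \cite{Adian}. The proof of Theorem \ref{relfree} shows that they have infinite Littlewood exponent. Compare the lower bound $3/2$ for free Burnside groups in \cite{GGMT}.

\subsection{Strong Leinert Sets and Injectivity}

In \cite[Proposition 3.23]{BFZ}, a strong Leinert set in a discrete subgroup is shown to give a completely complemented ideal under a conjugation invariance hypothesis. Some such hypothesis is needed. The reason is the failure of injectivity of $R\cap C$, which goes back to Haagerup and Pisier \cite{HP}.

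\begin{proposition}\label{injective}
Let $G$ be a locally compact group with $VN(G)$ injective, and let $E$ be an infinite strong Leinert set in a discrete subgroup $H$. Then $I_G(E)$ is not completely weakly complemented.
\end{proposition}

\begin{proof}
Suppose that $P$ is a completely bounded projection onto $I_G(E)^\perp\subseteq VN(H)$. Fix distinct $h_1,\dots,h_n\in E$. Let $R_n$ and $C_n$ be the row and column spaces, and let $R_n\cap C_n$ be the diagonal of $R_n\oplus_\infty C_n$. By \eqref{RC}, the map $x\mapsto\sum x_i\lambda(h_i)$ on $R_n\cap C_n$ has completely bounded norm at most $C$. By injectivity it extends, with the same bound, to $\iota:R_n\oplus_\infty C_n\to VN(G)$.

The map $\pi(T)=(\widehat T(h_i))_i$ is completely contractive from $VN(H)$ to both $R_n$ and $C_n$. Put
\[
\alpha(x)=\pi P\iota(x,0),\qquad\beta(x)=\pi P\iota(0,x).
\]
Then $\alpha+\beta$ is the identity of $\mathbb C^n$. The maps $\alpha:R_n\to C_n$ and $\beta:C_n\to R_n$ have completely bounded norms at most $C\|P\|_{cb}$, and these norms equal their Hilbert--Schmidt norms \cite{PisierBook}. Hence $\sqrt n\le2C\|P\|_{cb}$ for all $n$, a contradiction.
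\end{proof}

The algebra $VN(G)$ is injective for every almost connected group \cite{Paterson}. For instance, one may take $G=SL_2(\mathbb R)$ and let $E$ be a basis of a discrete free subgroup of infinite rank.

\subsection{The Complemented Ideals of $A(\mathbb Q_p\rtimes\mathbb Z)$}

Fix a prime $p$ and let $N=\mathbb Q_p$. Let $G=N\rtimes\langle t\rangle$, where $t$ has infinite order and acts on $N$ as multiplication by $p$. We write the group law of $G$ multiplicatively. The subgroups $K_j=p^j\mathbb Z_p$ satisfy $tK_jt^{-1}=K_{j+1}$. The group $G$ is amenable. It is not virtually abelian, since a subgroup of finite index contains $N$ and a nontrivial power of $t$.

\begin{theorem}\label{padic}
For a closed ideal $I$ of $A(G)$, the following are equivalent:
\begin{itemize}
\item[i)] $I$ is complemented;
\item[ii)] $I$ is completely complemented;
\item[iii)] $I=I_G(C\cup F)$, where $C$ is in the open coset ring of $G$ and $F$ is finite.
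\end{itemize}
\end{theorem}

\begin{proof}
Assume iii), with $F\cap C=\emptyset$. Choose $v_x\in I_G(C)$ for $x\in F$, with $v_x(y)=\delta_{xy}$ on $F$. Then $u\mapsto(1-1_C)u-\sum_{x\in F}u(x)v_x$ is a completely bounded projection onto $I$. So iii) implies ii), which implies i). We now assume i), let $E$ be the hull of $I$, and prove iii) in three steps.

\medskip
\noindent\emph{Step 1: the cosets of $N$.} As $A(G)$ has a bounded approximate identity, $I$ is invariant under multiplication by $B(G)$. Average a projection onto $I$ over the compact group of characters of $G/N$. This gives a projection $Q$ onto $I$ which commutes with multiplication by these characters, and hence with multiplication by each $1_{Nt^k}$. So $1_{Nt^k}I$ is a complemented ideal of $1_{Nt^k}A(G)\cong A(N)$.

By Theorem \ref{RGS}, this ideal contains every function of $1_{Nt^k}A(G)$ that vanishes on $E$. Fej\'er summation in $k$ then shows that $I=I_G(E)$. Every nontrivial closed subgroup of $N$ is open. So Theorem \ref{RGS} also gives a disjoint decomposition $E=C\cup F$, where $C$ is open and closed, and each $F\cap Nt^k$ is finite.

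\medskip
\noindent\emph{Step 2: $1_C\in B(G)$.} Let $P=1-Q^*$. Since $G$ is amenable, it suffices to show that each finite matrix $[1_C(g_\alpha h_\beta^{-1})]$ has Schur multiplier norm at most $\|P\|$. The function $1_C$ is locally constant and $F$ is countable. Moving the $g_\alpha$ slightly, we may therefore assume that no $g_\alpha h_\beta^{-1}$ is in $F$.

Write $g_\alpha=t^{i_\alpha}b_\alpha$ and $h_\beta=t^{j_\beta}c_\beta$, where $|i_\alpha|,|j_\beta|\le r$ and all $b_\alpha,c_\beta$ lie in a compact open subgroup $L$ of $N$. Choose $K=K_m\subseteq L$ so small that each set $g_\alpha Kh_\beta^{-1}$ is contained in $C$ or is disjoint from $E$. Let $D=L/K$, a finite group. Take a character $\chi$ of $N$ with kernel $K_{m+2r+1}$, and define the projection
\[
f=\int_K\overline{\chi(x)}\lambda(x)\,dx,
\]
using normalized Haar measure on $K$. For $|i|\le r$, the group $K_{m+r}$ acts on the range of $\lambda(t^i)f\lambda(t^{-i})$ by a character with kernel $K_{m+2r+1+i}$. These characters are distinct, so the projections $\lambda(t^i)f\lambda(t^{-i})$ are pairwise orthogonal.

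The formula $\Theta_0(xK)=\overline{\chi(x)}\lambda(x)f$ defines a $*$-isomorphism of $C^*(D)$ onto $fVN(L)$. Let $\mathcal M=M_{2r+1}\otimes C^*(D)$, with basis $e_{ij}\otimes d$ for $|i|,|j|\le r$ and $d\in D$. Let $\mathbb E_L:VN(G)\to VN(L)$ be the conditional expectation adjoint to multiplication by $1_L$. Define $\Theta:\mathcal M\to VN(G)$ and $\Psi:VN(G)\to\mathcal M$ by
\begin{align*}
\Theta(e_{ij}\otimes d)&=\lambda(t^i)\Theta_0(d)\lambda(t^{-j}),\\
\Psi(T)&=\sum_{i,j}e_{ij}\otimes\Theta_0^{-1}\mathbb E_L\big(f\lambda(t^{-i})T\lambda(t^j)f\big).
\end{align*}
By the orthogonality above, $\Theta$ is a $*$-homomorphism and $\Psi$ is a contraction.

Let $\mu(i,j,d)$ be the coefficient of $e_{ij}\otimes d$ in $\Psi P\Theta(e_{ij}\otimes d)$. The operator $\Theta(e_{ij}\otimes d)$ is given by a measure on $t^idt^{-j}$. If this set is contained in $C$, the operator lies in $I^\perp$, and so $\mu(i,j,d)=1$. On the other hand, the coefficient of $e_{ij}\otimes d$ in $\Psi(T)$ is $\langle v,T\rangle$, where $v\in A(G)$ is supported on $t^idt^{-j}$ and $v(t^ixt^{-j})=\chi(x)$ for $x\in d$. If this set misses $E$, then $v\in I$, and so $\mu(i,j,d)=0$. Therefore
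\begin{equation}\label{symbol}
\mu(i_\alpha,j_\beta,b_\alpha c_\beta^{-1}K)=1_C(g_\alpha h_\beta^{-1}).
\end{equation}

Average $\Psi P\Theta$ over the isometries of $\mathcal M$ given by left and right multiplication by diagonal unitaries and by the action of the dual group of $D$. The basis vectors are joint eigenvectors with distinct characters. So the average is the diagonal map $M_\mu$ with symbol $\mu$, and $\|M_\mu\|\le\|P\|$.

We finish with an argument of Smith \cite{Smith}. Let $z=[z_{\alpha\beta}]$ be a contraction, and let $\xi,\eta$ be unit vectors with nonzero coordinates. Put
\[
\xi'_i=\Big(\sum_{i_\alpha=i}|\xi_\alpha|^2\Big)^{1/2},\qquad\eta'_j=\Big(\sum_{j_\beta=j}|\eta_\beta|^2\Big)^{1/2},
\]
and
\[
A_1=\sum_\alpha\frac{\xi_\alpha}{\xi'_{i_\alpha}}\,e_{\alpha i_\alpha}\otimes b_\alpha^{-1}K,\qquad A_2=\sum_\beta\frac{\eta_\beta}{\eta'_{j_\beta}}\,e_{\beta j_\beta}\otimes c_\beta^{-1}K.
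\]
These rectangular matrices are contractions, so $Z=A_1^*(z\otimes1)A_2\in\mathcal M$ has norm at most $1$. Apply the trivial character of $D$ to $M_\mu(Z)$, and pair the resulting matrix with the unit vectors $\xi'$ and $\eta'$. By \eqref{symbol} we obtain
\[
\Big|\sum_{\alpha,\beta}1_C(g_\alpha h_\beta^{-1})z_{\alpha\beta}\overline{\xi_\alpha}\eta_\beta\Big|\le\|P\|.
\]
Thus $1_C\in B(G)$, and $C$ is in the open coset ring by Host's theorem.

\medskip
\noindent\emph{Step 3: $F$ is finite.} Let $(w_\gamma)$ be a bounded net in $A(G)$ tending to $1$ pointwise, and put $v_\gamma=(1-Q)((1-1_C)w_\gamma)$. This net is bounded, and $v_\gamma=w_\gamma$ on $F$. Recall that $1-Q$ kills $I_G(E)$ and commutes with $1_{Nt^k}$. Hence $1_{Nt^k}v_\gamma$ is a fixed linear function of the restriction of $w_\gamma$ to the finite set $F\cap Nt^k$, and so it converges in norm. The pointwise limit $v$ of $(v_\gamma)$ is therefore continuous, and thus belongs to $B(G)$ \cite{Eymard}. It equals $1$ on $F$ and vanishes at infinity on each coset $Nt^k$.

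Write $v(g)=\langle\pi(g)\xi|\eta\rangle$ for a continuous unitary representation $\pi$. Let $q_j$ be the projection onto the $K_j$-fixed vectors. These projections commute with $\pi(N)$ and satisfy $\pi(t)q_j\pi(t)^*=q_{j+1}$. They increase to $1$ as $j\to\infty$, and decrease to the projection $q$ onto the $N$-fixed vectors as $j\to-\infty$. With $d_j=q_{j+1}-q_j$, we have
\[
v(bt^k)=\langle q\pi(t^k)\xi|\eta\rangle+\sum_{j\in\mathbb Z}\langle\pi(bt^k)d_j\xi|d_{j+k}\eta\rangle\qquad(b\in N).
\]
The first term is the limit, as $j\to-\infty$, of the mean of $v$ over $K_jt^k$, so it is zero. Consequently
\[
\sup_{b\in N}|v(bt^k)|\le\sum_j\|d_j\xi\|\,\|d_{j+k}\eta\|.
\]
The right side tends to zero as $|k|\to\infty$, because both sequences are square summable. So $F$ meets only finitely many cosets of $N$, and $F$ is finite.
\end{proof}

\noindent\textbf{Remarks:}
\begin{itemize}
\item[1)] Corollary \ref{examples} and Theorem \ref{padic} place (CC) strictly between virtual commutativity and amenability within the class of amenable groups. The example in Theorem \ref{padic} is neither discrete nor almost connected. We do not know whether a discrete group with (CC) must be virtually abelian, or whether an amenable almost connected group can fail (CC).
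\item[2)] Theorem \ref{MIF} and Corollary \ref{variety} do not cover all nonamenable groups. Whether a nonamenable group can have (CC) remains open.
\end{itemize}

\end{document}
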